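\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\sna}{\nabla^{*}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Lie}{\mathsf{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fun}[1]{\langle #1\rangle}

\begin{document}

\title{The General Solution of the Equation of Balance\\ for the Energy-Momentum and Spin Tensors in the Riemann-Cartan Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical matter fields on an external $n$-dimensional Riemann-Cartan space are studied. The Lagrangian may contain any number of covariant derivatives of the fields, of the torsion and of the curvature. For theories with a non-degenerate kinetic operator, the equation of energy-momentum balance is solved on shell to all orders in the fields. Every local solution that vanishes with the matter and has the Noether momentum in flat space is the canonical pair of energy-momentum and spin tensors plus explicit transgression terms. Consequently, this one equation determines both tensors below order $\lfloor n/2\rfloor$ in curvature and torsion, and leaves no pseudo-gauge freedom. Together with the equation of spin balance it determines them below order $n$. Both bounds are attained. In power-counting renormalizable theories of this class, with matter fields of positive dimension, the two tensors are determined exactly.
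\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns tensor and spinor matter fields $\varphi$ on an external Riemann-Cartan space of dimension $n\ge2$, with torsion $T$ and curvature $R$. The Lagrangian has the form
\be\label{lagr}
\lag=\lag(\varphi,\nabla\varphi,\dots;\ T,\nabla T,\dots;\ R,\nabla R,\dots),
\ee
with no bound on the number of derivatives. Our aim is to find to what extent the energy-momentum tensor (EMT) $t$ and the spin tensor (ST) $s$ are determined by the equation of balance
\be\label{bal}
\cB_b(t,s):=\sna_a t^a{}_b+t^a{}_c T^c{}_{ab}-\tfrac12 s^a{}_{cd}R^{cd}{}_{ab}\approx0 .
\ee
Here $\sna_a=\nabla_a+T^b{}_{ab}$, and $\approx$ denotes equality on the $\varphi$-equations.

Equation \eqref{bal} is classical for first-order Lagrangians \cite{HHKN}. Lompay \cite{Lompay} proposed to use it as the definition of the canonical tensors when higher derivatives or non-minimal couplings make the Noether prescription ambiguous. He constructed a solution for Lagrangians containing $R$ and at most two derivatives of $\varphi$ and $T$, and concluded that \eqref{bal} fixes $t$ and $s$ uniquely. His argument selects one member of a family of trial expressions. It does not exclude solutions outside that family, and such solutions exist. For example, let $n=3$ and let $f$ be any scalar built from the matter fields. The replacement
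\be\label{ex3}
t^a{}_b\to t^a{}_b,\qquad s^a{}_{bc}\to s^a{}_{bc}+f\,\epsilon^{ade}R_{bcde}
\ee
preserves \eqref{bal}. Indeed, if we write $R^{cd}{}_{ab}=\epsilon_{abe}B^{e\,cd}$, the change of $\cB_b$ is proportional to $\epsilon_{abe}B^a{}_{cd}B^{e\,cd}=0$.

Much is known about the \emph{existence} of solutions. They arise as variational derivatives with respect to the coframe and the connection \cite{HMMN}. Non-minimal couplings in metric-affine geometry are treated in Ref.~\cite{OP}, and the canonical and metric EMT are compared for derivatives of any order in flat space in Ref.~\cite{IP}.

The question of \emph{uniqueness} is tied to the pseudo-gauge freedom of flat space \cite{Hehl76}. It is known that an action on a background with torsion singles out a spin current \cite{GGY}, and that non-minimal couplings generate improvement terms \cite{Ios}. These results start from the variational definition of the currents. A curved-space version of the pseudo-gauge transformation has been proposed in Ref.~\cite{Mat}. In Riemannian geometry, Anderson \cite{And79} showed for a class of theories that the matter equations predetermine the form of the gravitational equations. Recently A.~Navarro and J.~Navarro \cite{NN} used Jacobians of scalar invariants to construct identically conserved metric tensors that are not variational; related determinants occur in Ref.~\cite{Poh}. To our knowledge, the general solution of \eqref{bal} has not been given before.

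We obtain it in the form
\be\label{gen0}
(t,s)\approx(t,s)_{\can}+\text{transgression pairs}.
\ee
A transgression pair is attached to a product of curvature-type 2-forms and 1-forms whose total degree is $n+1$. The term in \eqref{ex3} is the simplest one. Formula \eqref{gen0} is proved for theories with a non-degenerate kinetic operator, to all orders in the fields, and for pairs that vanish at $\varphi=0$. The flat limit of $t$ is assumed to be the Noether tensor up to a superpotential. Nothing is assumed about the flat limit of $s$, and the pair is not assumed to come from an action.

In Sect.~\ref{s2} we write down the canonical pair for the Lagrangian \eqref{lagr}. This extends Lompay's formulae to all orders by the standard variational method. The transgression pairs are constructed in Sect.~\ref{s3}. The main result, their completeness, is proved in Sect.~\ref{s4}. In Sect.~\ref{s5} we deduce the exact range of uniqueness. The algebraic parts of the proof are given in Appendices~\ref{aA}--\ref{aD}.

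\section{The Canonical EMT $t$ and ST $s$ for Lagrangians of Arbitrary Order}\label{s2}

We use an oriented orthonormal coframe $e^a$ and a Lorentz connection $\omega^{ab}$, with
\[
T^a=De^a=\tfrac12T^a{}_{bc}\,e^b\wedge e^c,\qquad
R^{ab}=d\omega^{ab}+\omega^a{}_c\wedge\omega^{cb}=\tfrac12R^{ab}{}_{cd}\,e^c\wedge e^d .
\]
All components refer to this frame, and the components of $\varphi$ are real and commuting. The Lorentz generators $\Delta_{bc}=-\Delta_{cb}$ are normalized by $D\Psi=d\Psi-\omega^{bc}\Delta_{bc}\Psi$. The sign $\simeq$ denotes equality up to a divergence $\sna_aV^a$.

Write a variation of the geometry as $\delta e^b=h_a{}^be^a$ and $\delta\omega^{bc}=\gamma^{bc}=\gamma_a{}^{bc}e^a$. We identify a pair $(t,s)$ with the scalar
\be\label{alpha}
\alpha=t^a{}_b\,h_a{}^b-\tfrac12s^a{}_{bc}\,\gamma_a{}^{bc}.
\ee
Any scalar linear in $h$, $\gamma$ and their derivatives is brought to this form, in a unique way, by integration by parts. Covariant translations and local Lorentz rotations are the variations
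\begin{align}
\delta_\xi:&\quad h_a{}^b=\nabla_a\xi^b+\xi^cT^b{}_{ca}, &\gamma_a{}^{bc}&=\xi^dR^{bc}{}_{da},\label{dxi}\\
\delta_\lambda:&\quad h_a{}^b=-\lambda^b{}_a, &\gamma_a{}^{bc}&=\nabla_a\lambda^{bc}.\label{dlam}
\end{align}
They act on the components of a tensor $\Psi$ as $\xi^a\nabla_a\Psi$ and $\lambda^{bc}\Delta_{bc}\Psi$. Substitution into \eqref{alpha} gives
\be\label{defect}
\alpha[\delta_\xi]\simeq-\xi^b\cB_b(t,s),\qquad
\alpha[\delta_\lambda]\simeq\tfrac12\lambda^{bc}\bigl(\sna_as^a{}_{bc}+2t_{[bc]}\bigr).
\ee

Put $\Phi=\{\varphi,T,R\}$. For an ordered string of indices $\sigma=a_1\dots a_k$, possibly empty, let $\Phi_\sigma=\nabla_{a_1}\cdots\nabla_{a_k}\Phi$. Define the momenta by descending recursion,
\be
\Pi^\sigma=\frac{\partial\lag}{\partial\Phi_\sigma}-\sna_a\Pi^{a\sigma}.
\ee
For empty $\sigma$, denote the momenta of $\varphi$, $T^c{}_{ab}$ and $R^{cd}{}_{ab}$ by $E$, $\frac12H_c{}^{ab}$ and $\frac12G_{cd}{}^{ab}$. The $\varphi$-equations are $E=0$. The required variations are
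\begin{align}
\delta\Phi_{a\sigma}&=\nabla_a\delta\Phi_\sigma-h_a{}^b\nabla_b\Phi_\sigma-\gamma_a{}^{bc}\Delta_{bc}\Phi_\sigma,\label{v1}\\
\delta T^c{}_{ab}&=2\nabla_{[a}h_{b]}{}^c+2\gamma_{[a}{}^c{}_{b]}+T^d{}_{ab}h_d{}^c-h_a{}^dT^c{}_{db}-h_b{}^dT^c{}_{ad},\label{v2}\\
\delta R^{cd}{}_{ab}&=2\nabla_{[a}\gamma_{b]}{}^{cd}+T^e{}_{ab}\gamma_e{}^{cd}-h_a{}^eR^{cd}{}_{eb}-h_b{}^eR^{cd}{}_{ae}.\label{v3}
\end{align}
In \eqref{v1} the generator acts on all indices, including those in $\sigma$. By the definition of the momenta,
\[
\delta\lag\simeq E\,\delta\varphi+\tfrac12H_c{}^{ab}\delta T^c{}_{ab}+\tfrac12G_{cd}{}^{ab}\delta R^{cd}{}_{ab}
+\sum_\sigma\Pi^{a\sigma}\bigl(\delta\Phi_{a\sigma}-\nabla_a\delta\Phi_\sigma\bigr).
\]
Insert \eqref{v1}--\eqref{v3}, use $\delta\vol=h_a{}^a\,\vol$ and integrate by parts. The result is $\delta(\lag\,\vol)\simeq(E\,\delta\varphi+\alpha_{\can})\vol$, where
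\be\label{tcan}
\boxed{
\begin{aligned}
(t_{\can})^a{}_b={}&\lag\,\delta^a_b-\sum_\sigma\Pi^{a\sigma}\nabla_b\Phi_\sigma-G_{cd}{}^{ae}R^{cd}{}_{be}
+\sna_cH_b{}^{ac}+\tfrac12H_b{}^{cd}T^a{}_{cd}-H_c{}^{ad}T^c{}_{bd},\\
(s_{\can})^a{}_{bc}={}&2\sum_\sigma\Pi^{a\sigma}\Delta_{bc}\Phi_\sigma
-2\sna_dG_{bc}{}^{ad}-G_{bc}{}^{de}T^a{}_{de}-2H_{[b}{}^a{}_{c]}.
\end{aligned}}
\ee
The action is invariant under \eqref{dxi} and \eqref{dlam}. By \eqref{defect}, this yields the identities
\be\label{noether}
\cB_b(t_{\can},s_{\can})=E\,\nabla_b\varphi,\qquad
\sna_a(s_{\can})^a{}_{bc}+2(t_{\can})_{[bc]}=-2E\,\Delta_{bc}\varphi .
\ee
Hence the canonical pair satisfies both \eqref{bal} and the equation of spin balance
\be\label{spinbal}
\sna_as^a{}_{bc}+2t_{[bc]}\approx0 .
\ee

For Lompay's Lagrangians, \eqref{tcan} is his modified canonical pair. The reversed order of second derivatives found in Ref.~\cite{Lompay} is the first case of a general rule: the derivative with the free index $b$ stands outermost. In Minkowski space, $t_{\can}$ is the Noether tensor plus the superpotential term $\partial_cH_b{}^{ac}$.

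\section{Further Solutions of the Equation of Balance: the Transgression Pairs}\label{s3}

An expression is called \emph{geometric} if it is a polynomial in $T$, $R$ and their covariant derivatives. An expression has \emph{order at least $k$} if it can be written with at least $k$ such factors in each term.

For $p=1,2$, a \emph{$p$-doublet} $(\Omega,u)$ consists of two tensor-valued forms. The first is a geometric $p$-form $\Omega$ of order at least one. The second is a $(p-1)$-form $u$, linear in $h$, $\gamma$ and their derivatives with geometric coefficients, such that
\be\label{doublet}
u[\delta_\xi]=i_\xi\Omega\qquad\text{for all vector fields }\xi .
\ee
By \eqref{dxi}, $(R^{bc},\gamma^{bc})$ is a 2-doublet. If $I$ denotes the components of a geometric tensor, then $(DI,\delta I)$ is a 1-doublet.

Two operations produce new doublets. The \emph{contraction} of a 2-doublet with a frame vector is the 1-doublet $(i_a\Omega,-i_au)$. To define the derivative, put
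\[
(\Lie_a\Omega)_{b_1\dots b_p}=\nabla_a\Omega_{b_1\dots b_p}+\sum_jT^c{}_{ab_j}\Omega_{b_1\dots c\dots b_p}.
\]
The Leibniz rule gives $\Lie_a(i_\xi\Omega)=i_\xi\Lie_a\Omega+(\nabla_a\xi^c+\xi^bT^c{}_{ba})\,i_c\Omega$. The last bracket is $h_a{}^c[\delta_\xi]$. Therefore the \emph{derivative}
\be
\bigl(\Lie_a\Omega,\ \Lie_au-h_a{}^c\,i_c\Omega\bigr)
\ee
is again a doublet. We call a doublet \emph{standard} if it is obtained from $(R^{bc},\gamma^{bc})$ or $(DT^c{}_{ab},\delta T^c{}_{ab})$ by any number of derivatives, followed in the first case by at most one contraction.

Now take doublets $(\Omega_j,u_j)$, $j=1,\dots,m$, whose degrees satisfy $p_1+\dots+p_m=n+1$. Define the tensor $\tau$ by
\be\label{tau}
\boxed{\tau\,\vol=\sum_{j=1}^m(-1)^{p_1+\dots+p_{j-1}}\,
\Omega_1\wedge\dots\wedge\Omega_{j-1}\wedge u_j\wedge\Omega_{j+1}\wedge\dots\wedge\Omega_m .}
\ee
Contract its free indices with an \emph{arbitrary} tensor $f$ built from the matter fields and the geometry. The pair $(t,s)$ defined by $\alpha\simeq f\cdot\tau$ is called a \emph{transgression pair}. By \eqref{doublet},
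\[
\tau[\delta_\xi]\,\vol=i_\xi(\Omega_1\wedge\dots\wedge\Omega_m)=0,
\]
because every $(n+1)$-form vanishes. In view of \eqref{defect}, each transgression pair satisfies $\cB_b=0$ identically.

Since $p_j\le2$, we have $m\ge\lfloor n/2\rfloor+1$. Each term of \eqref{tau} contains $m-1$ factors $\Omega_j$. Thus every transgression pair has order at least
\be
\ell:=\lfloor n/2\rfloor\ge1 .
\ee
The example \eqref{ex3} comes from the product $R^{bc}\wedge R_{bc}$. When all $\Omega_j$ are differentials of scalars, \eqref{tau} is the construction of Ref.~\cite[Proposition~2.1]{NN}. When all of them are curvature forms and $f$ is an invariant constant tensor, it is the familiar variation of a Chern-Simons form.

\section{The General Solution of the Equation of Balance}\label{s4}

\subsection{Assumptions and Statement}

A \emph{local tensor} is a formal power series in $\varphi$, $T$, $R$ and their covariant derivatives, covariant under the connected Lorentz group, whose part of each degree is a polynomial. Polynomials are included, and so are Taylor series of smooth expressions of finite differential order. The relation $X\approx0$ means that, up to terms of arbitrarily high degree, $X$ is a combination of $E$ and its covariant derivatives with power series coefficients.

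We assume that $\lag$ is a local scalar with the following properties.
\begin{itemize}
\item[(A)] Each term of $\lag$ is at least quadratic in $\varphi$ and its derivatives.
\item[(B)] The linearized equations in Minkowski space, $\cK(\partial)\varphi=0$, satisfy $\det\cK\not\equiv0$.
\end{itemize}
Condition (B) says that the free theory has no gauge symmetry. It holds, for instance, for Klein-Gordon, Dirac and Proca fields. It places no restriction on the interactions or on the non-minimal couplings.

By (A), $\varphi=0$ solves the field equations on every background. The value at $\varphi=0$ of a solution of \eqref{bal} is therefore a solution by itself. It carries no information about the matter, and we subtract it. A normalization in flat space is also needed, since \eqref{bal} is linear and homogeneous in $(t,s)$.

\begin{theorem}\label{main}
Assume (A) and (B). Let $(t,s)$ be a pair of local tensors, vanishing at $\varphi=0$, such that
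\begin{itemize}
\item[(i)] the equation of balance \eqref{bal} holds;
\item[(ii)] in Minkowski space, $t^a{}_b\approx(t_{\can})^a{}_b+\partial_c\Sigma^{ac}{}_b$ for a local tensor $\Sigma^{ac}{}_b=-\Sigma^{ca}{}_b$.
\end{itemize}
Then for every $N$, up to terms of degree greater than $N$ in the fields,
\be\label{gen}
\boxed{(t,s)\approx(t,s)_{\can}+\text{a finite sum of transgression pairs}.}
\ee
These pairs can be built from standard doublets, with coefficients $f$ vanishing at $\varphi=0$. Conversely, every pair of the form \eqref{gen} satisfies (i) and (ii).
\end{theorem}

The converse was shown in Sects.~\ref{s2} and \ref{s3}. The direct statement is proved by induction on the order in curvature and torsion.

\subsection{Leading Parts}\label{s4b}

Let $S=\mathbb{R}[\partial_0,\dots,\partial_{n-1}]$. Tensor products of $S$-modules are taken over $\mathbb{R}$, and $\partial_a$ acts on them by the Leibniz rule. We call a module \emph{regular} if no non-zero element of $S$ annihilates a non-zero element of it.\footnote{The usual algebraic term is ``torsion-free'', which would be confusing here.} A tensor product with one regular factor is regular (Appendix~\ref{aB}).

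Let $P$ be the free $S$-module generated by the symbols $h_a{}^b$ and $\gamma_a{}^{bc}$, and let $P_\gamma$ be the submodule generated by $\gamma$. Let $W\subset P$ be generated by the linearized torsion and curvature,
\be\label{lin}
T^c{}_{ab}=2\partial_{[a}h_{b]}{}^c+2\gamma_{[a}{}^c{}_{b]},\qquad R^{cd}{}_{ab}=2\partial_{[a}\gamma_{b]}{}^{cd}.
\ee
Put $U=W+P_\gamma$ and $\cA_k=\Sym^kW$. For $k\ge1$ the module $\cA_k$ is regular.

Let $P_\xi$ and $P_\lambda$ be the free modules generated by $\xi^a$ and $\lambda^{ab}$. The flat limits of \eqref{dxi} and \eqref{dlam} give two exact sequences (Appendix~\ref{aA}),
\be\label{exact}
0\to U\to P\to P_\xi,\qquad 0\to W\to P\to P_\xi\oplus P_\lambda .
\ee

Fix $N$, and let $\fm$ be the ideal of geometric expressions of order at least one. Let $\cM$ be the space of polynomials in the components of all fields and their derivatives that vanish at $\varphi=0$. We take it modulo the $\varphi$-equations, the terms of degree greater than $N$ in the matter fields, and the terms of order greater than $N+1$. Its flat limit $\cO=\cM/\fm\cM$ is an $S$-module. Appendices~\ref{aA} and \ref{aB} show that
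\be\label{gr}
\fm^k\cM/\fm^{k+1}\cM=\cO\otimes\cA_k\qquad(0\le k\le N+1),
\ee
with $\nabla_a$ acting as $\partial_a$.

For an $S$-module $X$, let $\fun{X}$ denote $\cO\otimes X$ modulo total derivatives. Since $P$ is free, each element of $\fun{\cA_k\otimes P}$ has a unique representative of the form \eqref{alpha} with coefficients in $\cO\otimes\cA_k$. So $\fun{\cA_k\otimes P}$ is the space in which the leading parts of pairs of order at least $k$ lie. The field equations enter the proof only through \eqref{gr} and the following lemma, proved in Appendix~\ref{aB}.

\begin{lemma}\label{l1}
Let $X'\to X\to X''$ be an exact sequence of $S$-modules, and let the cokernel of $X\to X''$ be regular. Then $\fun{X'}\to\fun{X}\to\fun{X''}$ is exact. Moreover, if $f\in\cO$ and $\partial_af=0$ for all $a$, then $f=0$.
\end{lemma}

Next let $\Xi$ be the span of \emph{constant} parameters $\xi^a$. Define an $S$-linear map $\theta:U\to W\otimes\Xi$ by
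\be\label{theta}
\theta(\gamma_a{}^{bc})=\xi^dR^{bc}{}_{da},\qquad\theta(w)=\xi^d\partial_dw\quad(w\in W).
\ee
The intersection $W\cap P_\gamma$ is generated by $R$ (Appendix~\ref{aA}), and there the two rules agree by the Bianchi identity. Write $\theta(u)=\xi^a\theta_a(u)$.

The leading parts of the standard 2-doublets are the flat derivatives of $(R^{bc},\gamma^{bc})$. By \eqref{v2} and \eqref{theta}, the leading parts of the components of the standard 1-doublets span the pairs $(\theta_a(u)dx^a,u)$ with $u\in U$.

Multiplication in $\Sym W$ extends $\theta$ to maps
\be
\theta^{(k)}:\ \cA_k\otimes U\to\cA_{k+1}\otimes\Xi,\qquad k\ge0 .
\ee
The central algebraic fact is the following lemma, proved in Appendices~\ref{aC} and \ref{aD}.

\begin{lemma}\label{l2}
(a) The kernel $Z_k$ of $\theta^{(k)}$ is spanned by the products $a\,\bar\tau$. Here $\bar\tau$ is a component of \eqref{tau} formed from the leading parts of $m$ standard doublets, and $a\in\cA_{k-m+1}$. In particular, $Z_k=0$ for $k<\ell$.

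(b) The cokernel of $\theta^{(k)}$ is regular.

(c) The restriction of $\theta^{(k)}$ to $\cA_k\otimes W$ has a regular cokernel, and it is injective for $k<n$.
\end{lemma}

All these spaces are sums of finite-dimensional tensor and spinor representations, and all the maps are Lorentz covariant. By complete reducibility, an invariant element of an image has an invariant preimage. This allows us to choose all coefficients below to be tensors.

\subsection{Proof of Theorem \ref{main}}\label{s4c}

Let $\chi$ be the difference between $(t,s)$ and the canonical pair. Then $\cB_b(\chi)=0$ in $\cM$. Suppose that $\chi$ has order at least $k$ in $\cM$, where $0\le k\le N$, and let $\chi_k\in\fun{\cA_k\otimes P}$ be its leading part.

\emph{1. The equation of balance at order $k$.} At this order \eqref{bal} says that the $t$-component of $\chi_k$ has zero flat divergence. Equivalently, $\chi_k$ maps to zero in $\fun{\cA_k\otimes P_\xi}$.

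Let $k\ge1$, and tensor the first sequence \eqref{exact} with $\cA_k$. The cokernel of the last map has the regular factor $\cA_k$, so it is regular. By Lemma~\ref{l1}, $\chi_k$ comes from $\fun{\cA_k\otimes U}$.

For $k=0$ the same conclusion follows from (ii). Indeed, $\partial_c\Sigma^{ac}{}_b\,h_a{}^b\simeq-\Sigma^{ac}{}_b\,\partial_{[c}h_{a]}{}^b$, and both $\partial_{[c}h_{a]}{}^b$ and $\gamma_a{}^{bc}$ belong to $U$.

In either case there is a finite sum
\be
\beta=\sum_if_i\cdot u_i
\ee
such that $\chi-\beta$, after integration by parts, has order at least $k+1$ in $\cM$. Here the $(\Omega_i,u_i)$ are standard 1-doublets, and the $f_i$ are tensors of order at least $k$ that vanish at $\varphi=0$. Let $z\in\fun{\cA_k\otimes U}$ be the leading part of $\beta$. Its image in $\fun{\cA_k\otimes P}$ is $\chi_k$.

\emph{2. The equation of balance at order $k+1$.} Equations \eqref{defect} and \eqref{doublet} give exactly $\cB_b(\beta)=-\sum_if_i\cdot(\Omega_i)_b$. Hence, in $\cM$,
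\be\label{step2}
\sum_if_i\cdot(\Omega_i)_b=\cB_b(\chi-\beta).
\ee
Since $\chi-\beta$ has order at least $k+1$, the terms $tT$ and $sR$ on the right have order at least $k+2$. At order $k+1$ the right-hand side is therefore a flat divergence. The left-hand side, contracted with $\xi^b$, has the leading part $\theta^{(k)}z$. Thus
\be
\theta^{(k)}z=0\quad\text{in }\fun{\cA_{k+1}\otimes\Xi}.
\ee

\emph{3. Removal of the leading part.} By Lemma~\ref{l2}(b), Lemma~\ref{l1} applies to the sequence
\[
Z_k\to\cA_k\otimes U\to\cA_{k+1}\otimes\Xi .
\]
So $z$ comes from $\fun{Z_k}$. By Lemma~\ref{l2}(a), $\chi_k$ is then the leading part of a finite sum of expressions $f\cdot\tau$, each of order at least $k$, with $f$ vanishing at $\varphi=0$. Subtract the corresponding transgression pairs from $\chi$. The remainder still satisfies $\cB_b=0$ in $\cM$, and it has order at least $k+1$.

Applying these three steps for $k=0,1,\dots,N$ proves the theorem. \hfill$\square$

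\subsection{The Off-Shell Version}

Suppose that we require the identity $\cB_b(t,s)=E\,\nabla_b\varphi$ in place of (i), and that $(t,s)$ equals the canonical pair at $\varphi=0$. Then $\cB_b(\chi)=0$ identically, and we can define $\cM$ without imposing the field equations. In that case $\cO$ is a projective $S$-module (Appendix~\ref{aB}), so $X\mapsto\fun{X}$ preserves all exact sequences. Step 1 then works for $k=0$ without (ii).

Hence \eqref{gen} holds with $=$ in place of $\approx$, and none of (A), (B), (ii) is needed. This version applies to gauge theories as well.

\section{The Range of Uniqueness of the Tensors $t$ and $s$}\label{s5}

\subsection{The Orders $\lfloor n/2\rfloor$ and $n$}

\begin{theorem}\label{range}
Let $\lag$ and $(t,s)$ satisfy the hypotheses of Theorem~\ref{main}.

(a) On the $\varphi$-equations, $(t,s)-(t,s)_{\can}$ has order at least $\lfloor n/2\rfloor$.

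(b) If the spin balance \eqref{spinbal} also holds, this difference has order at least $n$.

(c) Both bounds are attained whenever there is a local scalar $f$ that vanishes at $\varphi=0$ and satisfies $f\not\approx0$ in Minkowski space.
\end{theorem}

For a Klein-Gordon field one can take $f=\varphi^2$ in (c).

\emph{Proof of (a).} For $k<\ell$ we have $Z_k=0$, so Step 3 gives $\chi_k=0$.

\emph{Proof of (b).} By (a), $\chi$ has order at least one. Suppose that it has order at least $k$, where $1\le k<n$. The two equations of balance say that $\chi_k$ maps to zero in $\fun{\cA_k\otimes(P_\xi\oplus P_\lambda)}$. By Lemma~\ref{l1} and the second sequence \eqref{exact}, $\chi_k$ comes from an element $z\in\fun{\cA_k\otimes W}$.

Construct $\beta$ from the doublets $(DI,\delta I)$, where $I$ runs through $T$, $R$ and their derivatives. Step 2 again gives $\theta^{(k)}z=0$. Lemmas~\ref{l1} and \ref{l2}(c) give $z=0$. Thus $\chi$ has order at least $k+1$, and (b) follows by induction.

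\emph{Proof of (c).} Take $N$ so large that $f\ne0$ in $\cO$. By Lemma~\ref{l1}, the gradient of $f$ is non-zero in $\cO$. Let $\cR=R^{ab}{}_{ab}$.

For $n=2\ell$, multiply by $f$ the expression \eqref{tau} associated with
\be
\epsilon_{a_1\dots a_n}R^{a_1a_2}\wedge\dots\wedge R^{a_{n-1}a_n}\wedge d\cR .
\ee
Evaluate the part of order $\ell$ on the constant linearized curvature $R^{01}=dx^0\wedge dx^1$, $R^{23}=dx^2\wedge dx^3$, and so on. Only the term with $\delta\cR=2\partial_a\gamma_b{}^{ab}$ survives. After integration by parts it is a non-zero multiple of $\partial_af\,\gamma_b{}^{ab}$, so it does not vanish.

For $n=2\ell+1$, use instead
\be
\epsilon_{a_1\dots a_n}R^{a_1a_2}\wedge\dots\wedge R^{a_{n-2}a_{n-1}}\wedge\Lie_bR^{a_nb}
\ee
and the constant curvature $R^{12}=dx^1\wedge dx^2$, $R^{34}=dx^3\wedge dx^4$, and so on. The part of order $\ell$ becomes a non-zero multiple of $\partial_bf\,\gamma_0{}^{0b}$. If this vanished, the spatial gradient of $f$ would vanish, and by Lorentz covariance so would the whole gradient. Hence the bound in (a) is attained for every $n$.

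For the bound in (b) we use the scalars $I_j=\Box^j\cR$, $j=0,\dots,n$, as in Ref.~\cite{NN}. Take the transgression pair of $dI_0\wedge\dots\wedge dI_n$ with coefficient $f$. Since $\delta_\lambda I_j=0$, it satisfies \eqref{spinbal} identically.

Let $J_j$ be the Jacobian of the $n$ functions $I_i$ with $i\ne j$. In the part of $s$ of order $n$, consider the terms in which no derivative falls on $f$. They cannot cancel against the other terms, whose geometric factors have fewer derivatives. Their sum is a non-zero multiple of $f\,\delta^a_{[b}\partial_{c]}\sum_j(-1)^j\Box^jJ_j$.

The linearized scalar curvature can be any function. Choose $\cR=\sum_{i=1}^ne^{p_i\cdot x}$ and put $p_0=p_1+\dots+p_n$. The Vandermonde formula gives
\[
\sum_j(-1)^j\Box^jJ_j=\pm\,e^{p_0\cdot x}\det(p_1,\dots,p_n)\prod_{0\le i<l\le n}(p_l^2-p_i^2).
\]
For generic $p_i$ this function has a non-zero gradient. Hence the pair has order exactly $n$. \hfill$\square$

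Since $\ell\ge1$, part (a) fixes both tensors in Minkowski space. This conclusion uses only the case $k=0$ of the induction, and so only the terms of \eqref{bal} of orders zero and one. Therefore \emph{no non-trivial local pseudo-gauge transformation of the matter currents extends to a solution of \eqref{bal}, even to first order in curvature and torsion}. Here the matter equations are kept fixed and the background is unconstrained. Under these conditions the statement covers every proposed extension, including those of the type considered in Ref.~\cite{Mat}.

Torsion is essential for this. For any tensor $X$, the pair defined by $\alpha\simeq X\cdot\delta T$ reduces in flat space to a pseudo-gauge transformation. It has $\cB_b=-X\cdot\nabla_bT$, which vanishes on every Riemannian background.

\subsection{Exact Uniqueness in Renormalizable Theories}

Assign the dimension 1 to $\nabla$ and $T$, the dimension 2 to $R$, and a positive dimension to each matter field. Write all dimensionful couplings as positive integer powers of one constant $\mu$ of positive dimension.

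\begin{theorem}\label{ren}
Let $\lag$ be a homogeneous polynomial of dimension $d\le2\lfloor n/2\rfloor+1$. Suppose that it satisfies (A), and that it satisfies (B) at $\mu=0$. Let $t$ and $s$ be polynomial tensors of dimensions $d$ and $d-1$ that vanish at $\varphi=0$ and satisfy (i) and (ii) identically in $\mu$. Then
\be
\boxed{t\approx t_{\can},\qquad s\approx s_{\can}.}
\ee
\end{theorem}

\emph{Proof.} Adjoin $\mu$ to the variables and count it in the degree of the matter fields. As noted in Appendix~\ref{aB}, formula \eqref{gr} and Lemma~\ref{l1} remain valid, and hence so does Theorem~\ref{main}.

Give $h$ the dimension 0 and $\gamma$ the dimension 1, so that $\alpha$ has the dimension of $t$. In a standard doublet the components of $\Omega$ have dimension at least 2, and those of $u$ have dimension one less than those of $\Omega$. Hence $\tau$ has dimension at least $2m-1\ge2\ell+1$. The coefficient $f$ vanishes at $\varphi=0$, so each of its terms has positive dimension. Every term of $f\cdot\tau$ therefore has dimension greater than $d$.

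For large $N$ the same is true of the terms omitted from \eqref{gen}. The field equations are homogeneous, so we may take the part of \eqref{gen} of dimension $d$. That part is the assertion. \hfill$\square$

The case $d=n$ is always included. In four dimensions the theorem covers scalar and Dirac fields with masses, Yukawa and quartic couplings, and couplings to $R$ and $T$ obeying (A).

\section{Summary}\label{s6}

For Lagrangians with any number of derivatives of $\varphi$, $T$ and $R$, the canonical EMT and ST are given by \eqref{tcan}. Under conditions (A) and (B), the local solutions of the equation of balance that vanish with the matter and have the Noether momentum in flat space are, to all orders,
\[
\alpha\simeq\alpha_{\can}+\sum f\cdot\tau\qquad\text{(on the $\varphi$-equations)},
\]
with $\tau$ defined by \eqref{tau}. The uniqueness asserted in Ref.~\cite{Lompay} thus holds in the following precise sense.
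\begin{center}
\begin{tabular}{lcc}
\hline
Requirement & \quad Lowest order of the ambiguity\quad & \quad $n=4$\quad\\
\hline
energy-momentum balance & $\lfloor n/2\rfloor$ & 2\\
energy-momentum and spin balance & $n$ & 4\\
energy-momentum balance and the hypotheses of Theorem~\ref{ren} & no ambiguity & no ambiguity\\
\hline
\end{tabular}
\end{center}

Theorems~\ref{main} and \ref{range} concern power series in the fields, whereas Theorem~\ref{ren} is exact. Gauge theories are covered only by the off-shell version. We have not classified the solutions that are independent of the matter fields; they belong to the inverse problem studied in Ref.~\cite{NN}.

\appendix

\section{The Geometric Variables}\label{aA}

Let $\mathsf A$ be the free $S$-module on symbols $A_b$, and let $\mathsf F\subset\mathsf A$ be generated by $F_{ab}=2\partial_{[a}A_{b]}$. We use two standard consequences of the exactness of the Koszul complex:
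\begin{itemize}
\item $\mathsf F$ is the kernel of the map $\mathsf A\to S$, $A_b\mapsto\partial_b$;
\item all relations among the $F_{ab}$ follow from antisymmetry and $\partial_{[a}F_{bc]}=0$.
\end{itemize}

The map $P\to P_\xi$ is $h_a{}^b\mapsto\partial_a\xi^b$, $\gamma\mapsto0$. Its kernel is generated by $\gamma$ and $\partial_{[a}h_{b]}{}^c$, so it equals $U$.

The map $P\to P_\xi\oplus P_\lambda$ is $h_a{}^b\mapsto\partial_a\xi^b-\lambda^b{}_a$, $\gamma_a{}^{bc}\mapsto\partial_a\lambda^{bc}$. Its kernel contains $W$ and is contained in $U=W+P_\gamma$. On $P_\gamma$ the kernel is the submodule $W^R$ generated by the linearized curvature. Hence the whole kernel is $W$, and $W\cap P_\gamma=W^R$. This proves \eqref{exact}.

Let $\cA$ be the algebra generated by the components of $T$, $R$ and their covariant derivatives at a point. Choose normal coordinates and a radially parallel frame, and write $e=dx+h$, $\omega=\gamma$. This gauge is characterized by the linear conditions $i_Xh=0$ and $i_X\gamma=0$, where $X=x^a\partial_a$. Subject to them, the Taylor coefficients of $h$ and $\gamma$ are arbitrary. The generators of $\cA$ are polynomials in these coefficients.

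Conversely, the Lie derivatives along $X$ are
\[
\pounds_X\omega^{ab}=i_XR^{ab},\qquad\pounds_Xe^a=dx^a+\omega^a{}_bx^b+i_XT^a .
\]
The Taylor coefficients of the frame components of $T$ and $R$ are their symmetrized covariant derivatives. So these equations express the Taylor coefficients of $h$ and $\gamma$ recursively as elements of $\cA$. Thus $\cA$ is a polynomial algebra.

The space $\fm/\fm^2$ is spanned by the restrictions of the elements of $W$ to the gauge slice. Restriction is injective on $W$, because these elements are gauge invariant and every linearized field can be brought to the gauge. Therefore
\be
\fm^k/\fm^{k+1}=\Sym^kW=\cA_k,
\ee
and $\nabla_a$ acts on this quotient as $\partial_a$.

\section{The Matter Variables and the Proof of Lemma \ref{l1}}\label{aB}

The argument is a module form of the known vanishing of lower-degree conservation laws for systems without gauge symmetry \cite{Vin,BBH}.

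For any $S$-module $X$, the module $X\otimes S$ is free: integration by parts shows that a real basis of $X\otimes1$ is an $S$-basis. A finitely generated regular module embeds in a free one. It follows that $X\otimes X'$ is regular whenever $X'$ is. The same holds for a polynomial ring over any field.

The symmetrized covariant derivatives of the $r$ components of $\varphi$ are independent variables over $\cA$. They span a space that we identify with $S^r$. By (B), the linearized equations give an exact sequence
\be\label{res}
0\to S^r\xrightarrow{\ \cK\ }S^r\to M\to0 .
\ee
Choose a real complement to the image of $\cK$. Define an $\cA$-linear substitution that fixes this complement and sends $\partial_{a_1}\cdots\partial_{a_q}\cK\varphi$ to $\nabla_{(a_1}\cdots\nabla_{a_q)}E$. By (A), it preserves the ideal of the matter variables and differs from the identity by terms of higher total degree. It is therefore an automorphism of the truncated algebra.

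The symmetrized derivatives of $E$ generate the ideal of all its derivatives, because commutators produce lower derivatives of $E$. Hence, as an $\cA$-module,
\[
\cM\cong(\cA/\fm^{N+2})\otimes\bigoplus_{j=1}^N\Sym^jM .
\]
This proves \eqref{gr}. It also shows that the degree in $\varphi$ defines a finite filtration of the $S$-module $\cO$ with quotients $\Sym^jM$, $1\le j\le N$.

Tensoring \eqref{res} with $M^{\otimes(j-1)}$ gives a free resolution of $M^{\otimes j}$ of length one. The module $\Sym^jM$ is a direct summand of $M^{\otimes j}$. So each quotient of the filtration has projective dimension at most one, and the same is true of $\cO$:
\be\label{tor}
\operatorname{Tor}^S_i(\cO,\,\cdot\,)=0\qquad(i\ge2).
\ee

If the constant $\mu$ is adjoined, then $\cK$ is taken at $\mu=0$ and the quotients are sums of the modules $\mu^i\Sym^jM$ with $j\ge1$. The argument is unchanged. If no field equations are imposed, then $M=S^r$ is free and $\cO$ is projective.

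Now $\fun{X}=\cO^-\otimes_SX$, where $\cO^-$ is $\cO$ with the sign of $\partial_a$ reversed; it also satisfies \eqref{tor}. A regular module $C$ embeds in the flat module $C\otimes_S\operatorname{Frac}S$. The long exact sequence and \eqref{tor} give $\operatorname{Tor}_1^S(\cO^-,C)=0$.

Apply this to the cokernel of $X\to X''$, and let $X_1\subset X''$ be the image. Then $\fun{X_1}\to\fun{X''}$ is injective. The sequence $\fun{X'}\to\fun{X}\to\fun{X_1}\to0$ is exact, because the tensor product is right exact. This proves the first assertion of the lemma.

Finally, the Koszul resolution of $\mathbb{R}$ identifies the elements of $\cO$ with zero gradient with $\operatorname{Tor}_n^S(\cO,\mathbb{R})$. This group vanishes, since $n\ge2$. \hfill$\square$

\section{The Map $\theta$ for a Fixed Vector $\xi$}\label{aC}

Let $Y$ be the free $S$-module on symbols $y^{bc}=-y^{cb}$. Extend the scalars to any field $\mathbb K\supset\mathbb R$, fix a non-zero $\xi\in\mathbb K^n$, and put $\bar S=\mathbb K[\partial]/(\xi\cdot\partial)$. Let $\theta_\xi:U\to W$ be the map \eqref{theta} for this $\xi$. We claim that
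\be\label{fibre}
0\to Y\to U\xrightarrow{\ \theta_\xi\ }W,\qquad y^{bc}\mapsto\xi^a\gamma_a{}^{bc},
\ee
\emph{is exact, and that $W/\theta_\xi U$ is a regular $\bar S$-module.}

The cokernel is an $\bar S$-module because $\theta_\xi W=(\xi\cdot\partial)W$. The map $\theta_\xi$ sends $P_\gamma$ into $W^R$. We examine it on these submodules and on the quotients.

\begin{enumerate}
\item The map $P_\gamma\to W^R$ is a sum of copies of the map $\mathsf A\to\mathsf F$, $A_b\mapsto\xi^aF_{ab}$. This map does not involve the metric, so we may choose linear coordinates with $\xi\cdot\partial=\partial_0$. Then $A_0\mapsto0$ and $A_i\mapsto F_{0i}$ for $i\ne0$. The $F_{0i}$ are independent over $\mathbb K[\partial]$, as one sees by setting $A_0=0$. So the kernel is generated freely by $A_0=\xi^aA_a$.

The cokernel is generated by the $F_{ij}$, with the relations $\partial_0F_{ij}=0$ and $\partial_{[i}F_{jk]}=0$. It is the module $\mathsf F$ in $n-1$ variables, which is regular over $\bar S$.

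\item The quotients $U/P_\gamma$ and $W/W^R$ coincide and equal $\mathsf F^n$, generated by $\partial_{[a}h_{b]}{}^c$. On them $\theta_\xi$ is multiplication by $\xi\cdot\partial$, which is injective. Since $\mathsf A/\mathsf F$ is regular, $\mathsf F/(\xi\cdot\partial)\mathsf F$ embeds in the free $\bar S$-module $\mathsf A/(\xi\cdot\partial)\mathsf A$. So this cokernel is also regular over $\bar S$.
\end{enumerate}

By the snake lemma, the kernel of $\theta_\xi$ is the kernel found in item 1, and its cokernel is an extension of two regular $\bar S$-modules. This proves the claim.

The claim also holds with $(Y,U)$ replaced by $(0,W)$. In that case item 2 applies both to $W^R$ and to $W/W^R$, since each is a sum of copies of $\mathsf F$.

\section{The Proof of Lemma \ref{l2}}\label{aD}

For 1-forms alone, the relations in Lemma~\ref{l2}(a) are the Cramer relations of the Buchsbaum-Rim complex \cite{BR}. To include 2-forms, we adapt the method of resolving over the space of directions $\xi$ \cite{Wey}. The variables \eqref{tilde} below are modelled on the horizontality conditions of BRST theory \cite{MSS}.

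\emph{1. An auxiliary complex.} Let $Q=\mathbb R[\xi^0,\dots,\xi^{n-1}]$, and consider the graded commutative algebra
\[
\cT=Q\otimes\Sym W\otimes\Lambda U\otimes\Sym Y .
\]
The spaces $W$, $U$, $Y$ are here separate sets of generators, of homological degrees $0$, $1$, $2$. For $y\in Y$, let $\gamma_a(y)\in U$ and $R_{ab}(y)\in W$ be the $S$-linear extensions of $y^{cd}\mapsto\gamma_a{}^{cd}$ and $y^{cd}\mapsto R^{cd}{}_{ab}$. Define an odd derivation $\mathsf d$, vanishing on $Q$ and $W$, by
\[
\mathsf d u=\xi^a\theta_a(u),\qquad\mathsf dy=\xi^a\gamma_a(y).
\]
Then $\mathsf d^2y=\xi^a\xi^bR_{ba}(y)=0$, so $\mathsf d^2=0$. The differential lowers the homological degree by one and raises the degree in $\xi$ by one. We have
\be\label{ident}
\bigoplus_kZ_k=H_1(\cT)\ \text{in $\xi$-degree }0,\qquad
\Xi\oplus\bigoplus_k\operatorname{coker}\theta^{(k)}=H_0(\cT)\ \text{in $\xi$-degree }1 .
\ee

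Give $\partial$ and $T$ the weight 1, $R$ the weight 2, and $\xi$ the weight 0. Give $u$ the weight of $\theta(u)$, and $y$ the weight of $R(y)$. Then $\mathsf d$ preserves the weight. The part of $\cT$ of a fixed weight is a finite complex of finitely generated free $Q$-modules.

\emph{2. Localization.} The algebra $\cT$ is the graded symmetric algebra of the complex
\[
Q\otimes Y\to Q\otimes U\to Q\otimes W .
\]
By Appendix~\ref{aC}, this complex is exact at its first two terms over the residue field of every point with $\xi\ne0$. Over $Q[1/\xi^a]$ it therefore splits, weight by weight, into a contractible complex and a projective module $\bar W$ in degree zero. In characteristic zero, the graded symmetric algebra of a contractible complex has only the ground ring as its homology. Hence
\be\label{loc}
H_q(\cT)[1/\xi^a]=0\quad(q>0),\qquad H_0(\cT)[1/\xi^a]=\Sym\bar W .
\ee
Call a homology class \emph{$\xi$-nilpotent} if some power of each $\xi^a$ annihilates it. By \eqref{loc}, every class of positive homological degree is $\xi$-nilpotent.

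\emph{3. Adjoining differential forms.} Adjoin odd generators $dx^a$ of homological degree 1 and weight 0. Let $\iota$ be the odd derivation with $\iota\,dx^a=\xi^a$ that vanishes on $\cT$, and put $\mathsf D=\mathsf d+\iota$. Then $\mathsf D^2=0$. Define
\be\label{tilde}
\tilde u=\theta_a(u)\,dx^a-u,\qquad
\tilde y=\tfrac12R_{ab}(y)\,dx^adx^b-\gamma_a(y)\,dx^a-y .
\ee
Clearly $\mathsf D\tilde u=0$. Also
\[
\mathsf D\tilde y=\xi^aR_{ab}\,dx^b-\bigl(\xi^bR_{ba}\,dx^a-\xi^a\gamma_a\bigr)-\xi^a\gamma_a=0 .
\]
We may use $\tilde u$, $\tilde y$ as generators in place of $u$, $y$. In these generators $\mathsf D$ is just the Koszul differential $dx^a\mapsto\xi^a$. This has two consequences.
\begin{itemize}
\item[(K1)] Every $\mathsf D$-cycle of positive $\xi$-degree is a $\mathsf D$-boundary.
\item[(K2)] Every $\mathsf D$-cycle of $\xi$-degree zero is a polynomial in the elements $\tilde u$, $\tilde y$ with coefficients in $\Sym W$.
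\end{itemize}

\emph{4. All $\xi$-nilpotent classes have $\xi$-degree zero.} Fix the weight. The $\xi$-nilpotent classes of this weight form a finite-dimensional space. Suppose that it is non-zero, and let $j$ be the greatest $\xi$-degree that occurs in it. Let the cycle $z$ represent a non-zero $\xi$-nilpotent class of $\xi$-degree $j$ and homological degree $q$.

Put $z_n=z\,dx^0\cdots dx^{n-1}$. We construct $p$-forms $z_p$, for $p=n-1,\dots,0$, with coefficients in $\cT$ of $\xi$-degree $j$ and homological degree $q+n-p$, such that
\[
\mathsf dz_{p-1}=-\iota z_p .
\]
Suppose that $z_p$ has been found. The coefficients of $\iota z_p$ are $\mathsf d$-cycles. This is clear for $p=n$, and for $p<n$ it follows from $\mathsf d\iota z_p=\iota^2z_{p+1}=0$. Their classes are $\xi$-nilpotent: for $p=n$ they are multiples of the class of $z$, and for $p<n$ they have positive homological degree. Their $\xi$-degree is $j+1$, so they vanish by the choice of $j$. Thus $z_{p-1}$ exists.

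The sum $\hat z=z_n+\dots+z_0$ is a $\mathsf D$-cycle. If $j>0$, it is a boundary by (K1). The image of $\iota$ contains no $n$-forms, so the $n$-form part of this statement says that $z$ is a $\mathsf d$-boundary. This is a contradiction, and so $j=0$.

\emph{5. The kernel.} Let $z\in Z_k$ have a definite weight. By \eqref{ident}, the construction of item 4 applies to $z$, with $j=0$ and $q=1$. It gives a $\mathsf D$-cycle $\hat z$ of $\xi$-degree zero and homological degree $n+1$. By (K2), $\hat z$ is a combination, over $\Sym W$, of products of elements \eqref{tilde} of total degree $n+1$.

Consider the $n$-form part of such a product. Exactly one factor must contribute its term $-u$ or $-\gamma_a(y)dx^a$. Every other factor contributes its form $\theta_a(u)dx^a$ or $\frac12R_{ab}(y)dx^adx^b$. Moving the odd symbol $u$ or $\gamma_a(y)$ to the left produces the signs in \eqref{tau}. By the description of the standard doublets in Sect.~\ref{s4b}, the $n$-form part is a linear combination of the expressions $\bar\tau\,\vol$. Hence $z$ is a combination of the $\bar\tau$ over $\Sym W$.

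Conversely, each $\bar\tau$ lies in the kernel, because $\theta$ turns it into the contraction of $\xi$ with an $(n+1)$-form. This proves (a).

\emph{6. The cokernel.} By item 4, the part of $H_0(\cT)$ of $\xi$-degree one embeds in $\bigoplus_aH_0(\cT)[1/\xi^a]$. By \eqref{loc}, each summand is projective over $Q[1/\xi^a]$. It therefore embeds in its extension to the field $\mathbb K=\mathbb R(\xi)$. We obtain an $S$-linear embedding
\[
\operatorname{coker}\theta^{(k)}\hookrightarrow\Sym_{\mathbb K}^{k+1}\bigl(W_{\mathbb K}/\theta_\xi U_{\mathbb K}\bigr).
\]
By Appendices~\ref{aB} and \ref{aC}, the right-hand side is a regular module over $\bar S=\mathbb K[\partial]/(\xi\cdot\partial)$.

The map $S\to\bar S$ is injective. Indeed, for $n\ge2$ the polynomial $\xi\cdot\partial$ is primitive over $Q$. If it divided a non-zero element of $S$ over $\mathbb K$, then by Gauss's lemma it would divide it over $Q$. That is impossible for an element independent of $\xi$. So the cokernel is regular over $S$, which proves (b).

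\emph{7. The restriction to $W$.} Items 1--6 apply unchanged with $(Y,U)$ replaced by $(0,W)$. The cokernel is again regular. The products in item 5 now consist of $n+1$ factors $\tilde u$, so their $n$-form parts have degree $n$ in $W$. The kernel therefore vanishes for $k<n$. This proves (c). \hfill$\square$

\begin{thebibliography}{99}

\bibitem{HHKN} F.~W. Hehl, P.~von der Heyde, G.~D. Kerlick and J.~M. Nester, General relativity with spin and torsion: Foundations and prospects, Rev. Mod. Phys. \textbf{48}, 393 (1976).

\bibitem{Lompay} R.~R. Lompay, On the energy-momentum and spin tensors in the Riemann-Cartan space, arXiv:1401.2549.

\bibitem{HMMN} F.~W. Hehl, J.~D. McCrea, E.~W. Mielke and Y.~Ne'eman, Metric-affine gauge theory of gravity: Field equations, Noether identities, world spinors, and breaking of dilation invariance, Phys. Rep. \textbf{258}, 1 (1995).

\bibitem{OP} Yu.~N. Obukhov and D.~Puetzfeld, Conservation laws in gravity: A unified framework, arXiv:1405.4003.

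\bibitem{IP} R.~V. Ilin and S.~A. Paston, Exact relation between canonical and metric energy-momentum tensors for higher derivative tensor field theories, arXiv:1807.04671.

\bibitem{Hehl76} F.~W. Hehl, On the energy tensor of spinning massive matter in classical field theory and general relativity, Rep. Math. Phys. \textbf{9}, 55 (1976).

\bibitem{GGY} A.~D. Gallegos, U.~G\"ursoy and A.~Yarom, Hydrodynamics, spin currents and torsion, arXiv:2203.05044.

\bibitem{Ios} D.~Iosifidis, Belinfante-Rosenfeld symmetrization from metric-affine conservation laws: Hypermomentum as the improvement term -- the cases of QED and QCD, arXiv:2607.11322.

\bibitem{Mat} I.~Matthaiakakis, The physical meaning of the Belinfante-Rosenfeld ambiguity, arXiv:2603.24660.

\bibitem{And79} I.~M. Anderson, On the characterization of energy-momentum tensors, Gen. Relativ. Gravit. \textbf{10}, 461 (1979).

\bibitem{NN} A.~Navarro and J.~Navarro, Identically conserved gravitational tensors need not be variational, arXiv:2612.23408.

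\bibitem{Poh} J.~Pohjanpelto, Takens' problem for systems of first order differential equations, Ark. Mat. \textbf{33}, 343 (1995).

\bibitem{Vin} A.~M. Vinogradov, The $\mathcal C$-spectral sequence, Lagrangian formalism, and conservation laws. I, II, J. Math. Anal. Appl. \textbf{100}, 1 (1984).

\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, Local BRST cohomology in gauge theories, Phys. Rep. \textbf{338}, 439 (2000).

\bibitem{BR} D.~A. Buchsbaum and D.~S. Rim, A generalized Koszul complex. II. Depth and multiplicity, Trans. Amer. Math. Soc. \textbf{111}, 197 (1964).

\bibitem{Wey} J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies} (Cambridge University Press, 2003), Chap.~5.

\bibitem{MSS} O.~Moritsch, M.~Schweda and S.~P. Sorella, Algebraic structure of gravity with torsion, arXiv:hep-th/9310179.

\end{thebibliography}

\end{document}
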